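\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hS}{\widehat S}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Brill--Noether generality in higher rank]{Higher rank Brill--Noether generality is not an open condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

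\begin{abstract}
We show that no open condition on a curve can govern Brill--Noether theory in all ranks, as the Petri condition does in rank one. In genus $11$, the curves carrying a stable bundle of a type $(n,d,k)$ which does not occur on the general curve are dense in moduli, and they include the general members of infinitely many divisors. The same holds for $\alpha$-stable coherent systems, for every $\alpha>0$. We deduce this from a theorem on curves of odd genus $g\ge11$ on K3 surfaces. Outside finitely many Noether--Lefschetz divisors, the list of non-empty Brill--Noether loci of such a curve determines the degrees of all effective divisors on the Mukai dual surface.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a smooth complex projective curve $X$ of genus $g$, let $B(n,d,k)$ be the locus of stable bundles of rank $n$ and degree $d$ with at least $k$ independent sections. Let $G(\alpha;n,d,k)$ be the moduli space of $\alpha$-stable coherent systems $(E,V)$ of the same type, and $U(n,d,k)$ the set of those for which $E$ is stable and $(E,V)$ is $\alpha$-stable for all $\alpha>0$. The first problem of Brill--Noether theory is to decide which of these spaces are non-empty when $X$ is general.

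For $n=1$, the word ``general'' has a precise meaning: all Petri curves give the same answer, and they form a Zariski-open subset of $\cM_g$. The same hypothesis works well for $k=n+1$. Bhosle, Brambila-Paz and Newstead \cite{bbn} describe $G(\alpha;n,d,n+1)$ for large $\alpha$ on every Petri curve, and in many cases they decide non-emptiness for all $\alpha$. For other types, the Petri condition is known to be insufficient \cite{vo,lc}. In genus $11$, for example, Farkas and Ortega \cite{fo} found a Noether--Lefschetz divisor of curves carrying unexpected bundles of rank $2$. Each such exception is confined to a proper closed subset of $\cM_g$, so one may hope to strengthen the Petri condition until none remains. The lack of a suitable definition is noted in \cite[section 2]{bgmn}, and Newstead asks for one, rank by rank, in \cite[Question 2.9]{ne}.

In a fixed rank only finitely many pairs $(d,k)$ are in doubt, so the list of non-empty loci is constant on some dense open subset of $\cM_g$. We prove that this subset cannot in general be chosen independently of the rank. Call $X$ \emph{special} if $B(n,d,k)\ne\emptyset$ on $X$ for some triple such that $B(n,d,k)=\emptyset$ on the general curve of the same genus.

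\medskip
\noindent{\bf Theorem \ref{eleven}.} \emph{Suppose that $g=11$.
\begin{enumerate}
\item Special curves are dense in $\cM_{11}$ in the classical topology. In particular, the list of non-empty loci $B(n,d,k)$ is not constant on any non-empty open subset of $\cM_{11}$. The same is true of the list of non-empty spaces $G(\alpha;n,d,k)$, for each $\alpha>0$.
\item There are distinct irreducible divisors $\Delta_j\subset\cM_{11}$, indexed by the sufficiently large integers $j$ not divisible by $20$, with the following property. For all sufficiently large $n\equiv j\bmod 2$, put
$$d=10n-j,\qquad k=\frac{7n-j}2.$$
Then $U(n,d,k)\neq\emptyset$ on the general curve of $\Delta_j$, whereas $B(n,d,k)$ and all the $G(\alpha;n,d,k)$ are empty on the general curve of genus $11$.
\end{enumerate}}

\medskip
In higher genus we obtain the following statement about Petri curves.

\medskip
\noindent{\bf Theorem \ref{petri}.} \emph{For every odd $g\ge11$, infinitely many different sets $\{(n,d,k):B(n,d,k)\ne\emptyset\}$ occur among the Petri curves of genus $g$.}

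\medskip
Both results come from curves $X\in|H|$ on a polarised K3 surface $(S,H)$ of odd genus $g$. We assume that $(S,H)$ is \emph{admissible}, which excludes finitely many Noether--Lefschetz divisors (Definition \ref{adm}). The stable bundles on $S$ of rank $2$ with $c_1=H$ and $c_2=\frac{g+3}2$ then form a second polarised K3 surface $(\hS,\hH)$. Let $\cD$ be the semigroup of degrees of non-zero effective divisors on $\hS$. An element of $\cD$ is \emph{indecomposable} if it is not a sum of two elements of $\cD$. In the next statement, a tilde indicates that stability is replaced by semistability.

\medskip
\noindent{\bf Theorem \ref{main}.} \emph{Let $(S,H)$ be admissible of odd genus $g\ge11$, let $X\in|H|$ be smooth and let $j$ be a positive integer. Consider the triples of integers $(n,d,k)$ with
$$d=(g-1)n-j,\qquad k=\frac{(g+3)n}4-\frac j2.$$
\begin{enumerate}
\item For all large $n$, $\widetilde B(n,d,k+1)=\emptyset$.
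\item If $j\notin\cD$, then, for all large $n$, $\widetilde B(n,d,k)=\emptyset$ and $\widetilde G(\alpha;n,d,k)=\emptyset$ for every $\alpha>0$.
\item If $j$ is an indecomposable element of $\cD$, then $U(n,d,k)\ne\emptyset$ for all large $n$ in some residue class modulo $2$.
\end{enumerate}}

\medskip
Thus $\cD$ is generated by those $j$ for which $B(n,d,k)\neq\emptyset$ for infinitely many $n$. For general $(S,X)$, Mukai's programme \cite{mu2,abs,fe} recovers $\hS$ as a rank $2$ Brill--Noether locus of $X$. Theorem \ref{main} shows that the curves on this locus decide the non-emptiness of loci of arbitrarily high rank. New curves appear on $\hS$ along a dense set of Noether--Lefschetz divisors, and this is the source of Theorem \ref{eleven}.

In section \ref{constr}, we attach to a curve on $\hS$ a sequence of bundles on $X$ by taking direct images, as in the spectral construction on elliptic fibrations \cite{fmw}. Section \ref{bound} contains the converse. It rests on the method of Bayer \cite{ba}, Feyzbakhsh \cite{fe} and Feyzbakhsh and Li \cite{fl}, who bound the number of sections by filtering a sheaf in a tilted category. For $\Pic S=\ZZ H$, the bound of \cite[Theorem 1.1]{fl} exceeds our $k$ by an amount proportional to $n$. We need an error of less than one section, together with an analysis of equality in any Picard number. In section \ref{nonempty}, we combine the two halves and pass to coherent systems. The applications to $\cM_g$ are in section \ref{appl}.

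We work over $\mathbb C$, and $g$ is always an odd integer with $g\ge11$. The canonical bundle of $X$ is written $K$.

\section{Preliminaries}\label{prelim}

This section collects the facts on K3 surfaces that we need; general references are \cite{hu,hl}. Put
$$a=g-1,\qquad p=\frac a2-2,\qquad q=\frac a2+2.$$
These are integers, with $p\ge3$, $q-p=4$, $q+p=a$ and $q^2-p^2=4a$.

Let $S$ be a K3 surface with an ample class $H$ such that $H^2=2a$. For $D\in\Pic S$, write
$$\delta(D)=\frac{(D\cdot H)^2}{2a}-D^2.$$
This is non-negative by the Hodge index theorem.

\begin{definition}\label{adm}
The pair $(S,H)$ is \emph{admissible} if $\delta(D)>2$ for all $D\in\Pic S\setminus\ZZ H$.
\end{definition}

In particular $H$ is then primitive. Since $\delta(D+H)=\delta(D)$, only finitely many lattices $\ZZ H+\ZZ D$ are excluded. So the admissible pairs form a Zariski-open subset of the moduli space of polarised K3 surfaces, containing all pairs with $\Pic S=\ZZ H$. Until section \ref{appl}, $(S,H)$ is admissible and $\iota:X\hookrightarrow S$ is a smooth curve in $|H|$.

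An object $A$ of $D^b(S)$ has Mukai vector $v(A)=(r,D,s)$, where $r$ is the rank, $D=c_1(A)$ and $s=\mathrm{ch}_2(A)+r$. With the pairing
$$\langle(r,D,s),(r',D',s')\rangle=D\cdot D'-rs'-r's,$$
we have $\chi(A,A')=-\langle v(A),v(A')\rangle$ and $\chi(A)=r+s$. We also write
$$c(A)=\frac{D\cdot H}{2a}\in\frac1{2a}\ZZ,\qquad m(A)=\mathrm{ch}_2(A)=s-r\in\ZZ.$$
The \emph{slope} of a torsion-free sheaf on $S$ is $c/r$, and its \emph{slopes} are those of its Harder--Narasimhan factors. For a bundle $E$ on $X$, we have $c(\iota_*E)=\rk E$ and $m(\iota_*E)=\chi(E)$.

If $A$ lies in the heart of a bounded t-structure and $\Hom(A,A)=\mathbb C$, then $v(A)^2\ge-2$ by Serre duality. This inequality has the following consequences.

\begin{lemma}\label{mukai}
\begin{enumerate}
\item If $v(A)^2\ge-2$, then either $rs\le ac^2$, or $D=cH$ with $c\in\ZZ$ and $rs=ac^2+1$.
\item A slope-semistable torsion-free sheaf of slope $x$ satisfies
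$$\frac mr\le 2qx^2-4|x|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $2rs=2ac^2-\delta(D)-v(A)^2$ and that $v(A)^2$ is even. For (2), we may suppose that the sheaf is slope-stable. The assertion is equivalent to
$$\frac sr\le ax^2+(2|x|-1)^2.$$
This is clear in the first case of (1). In the second case $r$ is odd, because $a$ is even. Hence $(2|x|-1)^2\ge1/r^2$, which suffices.
\end{proof}

Let $\cA\subset D^b(S)$ be the tilt of the category of coherent sheaves at slope $0$. Its objects have cohomology sheaves only in degrees $-1$ and $0$; the sheaf $\mathcal H^{-1}$ is torsion-free with slopes $\le0$, and $\mathcal H^0$ modulo torsion has slopes $>0$. It is the heart of a bounded t-structure and is Noetherian (see \cite[sections 6 and 7]{br} and \cite[section 6]{ms}). Clearly $c\ge0$ on $\cA$.

\begin{lemma}\label{zero}
If $A\in\cA$ and $c(A)=0$, then $m(A)\ge0$. If moreover $m(A)=0$, then $A$ is a direct sum of copies of $\cO_S[1]$.
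\end{lemma}

\begin{proof}
The sheaf $\mathcal H^0(A)$ has finite length and $\mathcal H^{-1}(A)$ is zero or slope-semistable of slope $0$. So $m(A)\ge0$ by Lemma \ref{mukai}(2). If $m(A)=0$, then $\mathcal H^0(A)=0$ and each slope-stable factor of $\mathcal H^{-1}(A)$ has $c=0$ and $r=s$. By Lemma \ref{mukai}(1), such a factor has Mukai vector $(1,0,1)$, so it is $\cO_S$. Finally, $H^1(\cO_S)=0$.
\end{proof}

Now put
$$w=\left(2,H,\tfrac a2\right),\qquad z=(0,H,a),$$
so that $w^2=\langle w,z\rangle=0$ and $z^2=2a$. Let $\hS$ be the moduli space of Gieseker-semistable sheaves with Mukai vector $w$. These sheaves have $m=p$ and $c_2=q$.

\begin{lemma}\label{restr}
Every sheaf $F$ of $\hS$ is slope-stable and locally free, and $F|_X$ is stable of slope $a$.
\end{lemma}

\begin{proof}
If $F$ were not slope-stable, it would have a saturated subsheaf of rank $1$ with first Chern class $D$, where $D\cdot H=a$. Then $q\ge D\cdot(H-D)=\frac a2+\delta(D)$, contrary to admissibility. The double dual of $F$ is also slope-stable, and the square of its Mukai vector is $-4$ times the length of $F^{**}/F$. So $F=F^{**}$.

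Suppose that $F|_X$ has a quotient line bundle $Q$ of degree $\le a$. The kernel $F'$ of $F\to\iota_*Q$ has $c_1=0$ and $m(F')=p-\chi(Q)\ge p$. By Lemma \ref{mukai}(2), $F'$ is not slope-semistable. It therefore has a saturated subsheaf of rank $1$ whose first Chern class $D$ satisfies $D\cdot H>0$; moreover $D\cdot H<a$ since $F$ is slope-stable. This gives the contradiction
$$m(F')\le D^2<\frac a2-\delta(D)<p.\qedhere$$
\end{proof}

Let $w^\perp$ be the orthogonal complement of $w$ in $\ZZ\oplus\Pic S\oplus\ZZ$. Since $w$ is primitive and isotropic and all sheaves of $\hS$ are stable, Mukai's theorem applies (see \cite{mu1}, \cite[section 6.1]{hl} and \cite[Chapter 10]{hu}). It says that $\hS$ is a K3 surface and that the determinant construction gives an isometry
$$\lambda:w^\perp/\ZZ w\stackrel{\sim}{\longrightarrow}\Pic\hS.$$
A morphism from a smooth projective curve $\Gamma$ to $\hS$ is induced by a bundle $\cG$ on $S\times\Gamma$, because $\Gamma$ has trivial Brauer group. We fix the sign of $\lambda$ so that
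\begin{equation}\label{lambda}
\deg_\Gamma\lambda(y)=-\langle y,v(R\pi_*\cG)\rangle\qquad\text{for } y\in w^\perp,
\end{equation}
where $\pi$ is the projection to $S$. Put $\hH=\lambda(z)$. For $y=(r,D,s)\in w^\perp$, we have $2s=D\cdot H-\frac a2r$, and a direct calculation gives
\begin{equation}\label{deg}
\lambda(y)\cdot\hH=D\cdot H-ar,\qquad \lambda(y)^2=\frac{(\lambda(y)\cdot\hH)^2}{2a}-\delta(D).
\end{equation}

\medskip
\noindent{\bf Notation.} For a bundle $E$ on $X$, we put
$$h(E)=h^0(E)+h^1(E)=2h^0(E)-\chi(E).$$
The triples of Theorem \ref{main} correspond to $\chi(E)=-j$ and $h(E)=qn$. The \emph{stable factors} of $E$ are the Jordan--H\"older factors of its Harder--Narasimhan factors. The $\alpha$-stability of a coherent system of type $(n,d,k)$ is defined by the slope $(d+\alpha k)/n$.

\section{Bundles from curves on the dual surface}\label{constr}

In this section we prove the following existence result.

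\begin{proposition}\label{exist}
The class $\hH$ is ample. Suppose that $\hS$ contains an integral curve of degree $j$, and let $N$ be a positive integer. Then, for all large $n$ in some residue class modulo $2$, there is a bundle $E$ of rank $n$ on $X$ such that
\begin{enumerate}
\item $\chi(E)=-j$ and $h(E)\ge qn$;
\item every stable factor of $E$ has negative Euler characteristic and rank greater than $N$.
\end{enumerate}
\end{proposition}

We start with a lemma in which the surface plays no part. Let $\Gamma$ be a smooth projective curve and $\cE$ a bundle on $X\times\Gamma$ whose restrictions $\cE_b$ to the curves $X\times\{b\}$ are stable of slope $a$. For a line bundle $L$ on $\Gamma$, let $E_L$ be the direct image of $\cE\otimes L$ on $X$. We take $\deg L$ so large that the higher direct image vanishes. Since $\chi(\cE_b)=0$, we then have $\chi(E_L)=\chi(\cE)$.

\begin{lemma}\label{spectral}
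We have $\chi(\cE)\le0$. If $\chi(\cE)<0$ and $N$ is given, then, for $\deg L$ large, every stable factor of $E_L$ has negative Euler characteristic and rank greater than $N$.
\end{lemma}

\begin{proof}
Let $F\subset E_L$ be a stable subbundle of slope $\ge a$. By adjunction, $\Hom(F,\cE_b)\ne0$ for general $b$, and hence for all $b$. So $F$ has slope $a$, which shows that $\chi(E_L)\le0$. Moreover $\cE_b\cong F$ for all $b$. Thus $\cE$ is the exterior product of $F$ and a line bundle on $\Gamma$, and $\chi(\cE)=0$.

Suppose now that $\chi(\cE)=-j<0$. By the above, each stable factor of $E_L$ satisfies $-j\le\chi\le-1$. If one of them has rank $\le N$, then a stable quotient $Q$ of $E_L$ of minimal slope satisfies $\chi(Q)/\rk Q\le-1/N$. So
$$\rk Q\le jN,\qquad -j\le\chi(Q)\le-1.$$
The stable bundles $Q$ satisfying these inequalities form a bounded family, independent of $L$. For each of them, $H^1(\cE_b\otimes Q^*\otimes K)=\Hom(\cE_b,Q)^*=0$ for all $b$. The direct images $W_Q$ of $\cE\otimes Q^*\otimes K$ on $\Gamma$ therefore form a bounded family of bundles, and
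$$\Hom(E_L,Q)^*=H^1(X,E_L\otimes Q^*\otimes K)=H^1(\Gamma,W_Q\otimes L).$$
For $\deg L$ large, the last group vanishes for all these $Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $\Gamma$ be the normalisation of an integral curve on $\hS$, let $\cG$ be a corresponding bundle on $S\times\Gamma$, and put $\cE=\cG|_{X\times\Gamma}$. By Lemma \ref{restr}, Lemma \ref{spectral} applies to $\cE$. For any bundle $F$ on $S$, we have $\langle z,v(F)\rangle=\chi(F|_X)$. So (\ref{lambda}) gives
$$j:=\deg_\Gamma\hH=-\chi(\cE)\ge0.$$
Since $\hH^2=2a>0$, an integral curve of degree $0$ would have self-intersection $-2$. By (\ref{deg}), this would give a class $D$ with $\delta(D)=2$, which is excluded. Hence $\hH$ is ample.

For $\deg L$ large, $F_L=R\pi_*(\cG\otimes L)$ is a bundle on $S$ whose restriction to $X$ is $E_L$. Its rank $n$ is $2\deg L$ plus a constant, and $\deg E_L=an-j$. Every sheaf $F$ of $\hS$ has $H^0(F(-H))=H^2(F)=0$. Projecting to $\Gamma$, we deduce that $H^0(F_L(-H))=0$ and, for $\deg L$ large, that $H^2(F_L)=0$. Writing $v(F_L)=(n,D,s)$, we obtain
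$$h^0(E_L)\ge h^0(F_L)\ge n+s.$$
Now $\langle w,v(F_L)\rangle=0$ by (\ref{lambda}), so $2s=\frac a2n-j$. Hence $h(E_L)=2h^0(E_L)+j\ge qn$. This proves (1), and (2) follows from Lemma \ref{spectral}.
\end{proof}

\section{The upper bound and the case of equality}\label{bound}

The aim of this section is a converse to Proposition \ref{exist}.

\begin{theorem}\label{upper}
For each positive integer $j$, there is a number $n_0(j)$, depending only on $j$ and $g$, with the following property. If $E$ is a semistable bundle on $X$ of rank $n\ge n_0(j)$ with $\chi(E)=-j$, then $h(E)\le qn$. If equality holds, then $j\in\cD$.
\end{theorem}

The proof needs three lemmas. In the first two, $E$ is any semistable bundle of rank $n$ with $\chi(E)=-j$ and $0<j<an$. Put
$$t=\frac12-\frac j{2an},\qquad \eta=\frac{qj}{an},\qquad \nu_+=p-\eta,\qquad\nu_-=-p-\eta.$$
Then $0<t<1$, $\nu_+=2qt-4$ and $\nu_-=4-2q(1-t)$. By Lemma \ref{mukai}(2), a torsion-free sheaf on $S$ satisfies
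\begin{equation}\label{lin}
\begin{aligned}
m&\le\nu_+c&&\text{if its slopes lie in }[0,t],\\
m&\le\nu_-c&&\text{if its slopes lie in }[t-1,0].
\end{aligned}
\end{equation}
By semistability, a subsheaf of $\iota_*E$ satisfies
\begin{equation}\label{theta}
m\le\theta c,\qquad\text{where }\ \theta=-\frac jn=\nu_-+2pt=\nu_+-2p(1-t).
\end{equation}

The first lemma is a form of the estimate for the Harder--Narasimhan polygon in \cite[section 3]{fl}. We give a direct proof, valid for all admissible surfaces.

\begin{lemma}\label{sub}
If $0\to A\to\iota_*E\to Q\to0$ is exact in $\cA$, then
$$m(A)\le\nu_+c(A),\qquad m(Q)\ge\nu_-c(Q).$$
\end{lemma}

\begin{proof}
The object $A$ is a sheaf, and the kernel of the sheaf homomorphism $A\to\iota_*E$ is $R=\mathcal H^{-1}(Q)$. Thus $R$ is torsion-free with slopes $\le0$. Multiplication by the equation of $X$ maps $A(-H)$ to $R$ and is generically an isomorphism.

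For the first inequality, let $A'\subset A$ be the subsheaf consisting of the torsion and the Harder--Narasimhan factors of slope $>t$. By (\ref{lin}), $m(A/A')\le\nu_+c(A/A')$, so it is enough to treat $A'$. Put $R'=R\cap A'$ and $r=\rk A'$. The map $A'(-H)\to R'$ is generically surjective, so the slopes of $R'$ lie in $(t-1,0]$. In particular
$$-c(R')\le(1-t)r\le\frac{1-t}t\,c(A').$$
Applying (\ref{lin}) to $R'$ and (\ref{theta}) to $A'/R'$, we obtain
\begin{align*}
m(A')&\le\nu_-c(R')+\theta\,(c(A')-c(R'))=\theta c(A')-2pt\,c(R')\\
&\le(\theta+2p(1-t))\,c(A')=\nu_+c(A').
\end{align*}

For the second inequality, put $\ell=m-\nu_-c$. Since $\ell(\iota_*E)=2ptn$, we must show that $\ell(A)\le2ptn$. Let $R^+\subset R$ be the part of the Harder--Narasimhan filtration with slopes $>t-1$, and put $\bar R=R/R^+$. Let $T$ be the torsion subsheaf of $A/R^+$ and $\bar A$ the quotient by $T$. As $\bar R$ is torsion-free, $T$ embeds in $\iota_*E$ and $\bar A(-H)$ embeds in $\bar R$. So the slopes of $\bar A$ lie in $(0,t]$. If $r$ now denotes the common rank of $\bar A$ and $\bar R$, then $c(\bar A)\le tr$ and $-c(\bar R)\ge(1-t)r$. Hence
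$$c(\bar A)\le t\,(c(\bar A)-c(\bar R)).$$
By (\ref{lin}) and (\ref{theta}), we have $\ell(R^+)\le0$, $\ell(T)\le2pt\,c(T)$ and $\ell(\bar A)\le2p\,c(\bar A)$. Adding these,
$$\ell(A)\le2pt\,(c(T)+c(\bar A)-c(\bar R))=2pt\,c(A/R)\le2ptn.\qedhere$$
\end{proof}

\begin{lemma}\label{filt}
There are objects $Y_1,\dots,Y_l$ of $\cA$ such that
\begin{enumerate}
\item $v(Y_i)^2\ge-2$, $c(Y_i)>0$ and $\nu_-c(Y_i)\le m(Y_i)\le\nu_+c(Y_i)$;
\item $\sum c(Y_i)=n$, $\sum m(Y_i)=-j$ and $\sum\chi(Y_i)=-h(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the cone of the evaluation map $H^0(E)\otimes\cO_S\to\iota_*E$. There is an exact sequence
$$0\to\iota_*E\to Y\to H^0(E)\otimes\cO_S[1]\to0$$
in $\cA$, and $\Hom(\cO_S[1],Y)=0$. We have $c(Y)=n$, $m(Y)=-j$ and $\chi(Y)=-h(E)$. The $Y_i$ will be the factors of a filtration of $Y$, so (2) will hold.

By Lemma \ref{zero}, every subobject of $H^0(E)\otimes\cO_S[1]$ has $c=m=0$ and is a sum of copies of $\cO_S[1]$. A subobject of $Y$ thus has the same $c$ and $m$ as its intersection with $\iota_*E$. So the inequalities of Lemma \ref{sub} hold for subobjects and quotients of $Y$.

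Call an object \emph{pure} if all its non-zero subobjects have $c>0$. The object $\iota_*E$ is pure, since no sheaf of finite length maps non-trivially to it. A subobject of $Y$ with $c=0$ therefore embeds in $H^0(E)\otimes\cO_S[1]$, and it vanishes because $\Hom(\cO_S[1],Y)=0$. So $Y$ is pure.

Let $Z\ne0$ be a pure quotient of $Y$. On the subobjects of $Z$, the function $c$ takes finitely many values and the integer $m$ is bounded above. Among the non-zero subobjects for which $m/c$ is greatest, consider those for which $c$ is least. Since $\cA$ is Noetherian, we can choose one of them, $Z_1$, which is maximal under inclusion. This maximality and Lemma \ref{zero} imply that $Z/Z_1$ is pure.

If a non-zero endomorphism of $Z_1$ were not injective, its kernel and image would both be subobjects of $Z$ with $0<c<c(Z_1)$. Both would then have a smaller value of $m/c$ than $Z_1$, which is impossible. The finite-dimensional algebra $\Hom(Z_1,Z_1)$ thus has no zero divisors. So it is $\mathbb C$, and $v(Z_1)^2\ge-2$.

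Starting from $Z=Y$ and repeating with $Z/Z_1$, we obtain a finite filtration of $Y$ on whose factors $m/c$ is non-increasing. The first factor is a subobject of $Y$ and the last is a quotient, so (1) follows.
\end{proof}

\begin{lemma}\label{num}
Suppose that $v(A)^2\ge-2$ and $c=c(A)>0$. Put
$$e=pc-|m(A)|,\qquad u=qc+\chi(A).$$
Then
\begin{enumerate}
\item $u\ge\dfrac pq\,e-\dfrac{5e^2}{2qc}$;
\item $u\ge\dfrac p{6q}\,e$ if $e\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi^2=m^2+4rs$ and $q^2=p^2+4a$, we have
$$2qcu\ge u(2qc-u)=q^2c^2-\chi^2=e(2pc-e)+4(ac^2-rs).$$
If $rs\le ac^2$, both assertions follow, since $e\le pc$. Otherwise, by Lemma \ref{mukai}(1), $c$ and $e$ are integers and $rs=ac^2+1$, so that
$$2qcu\ge e(2pc-e)-4.$$
Here $e\neq0$, because $\chi^2=q^2c^2+4$ has no solution in integers with $qc>0$. So $4\le4e^2$, which gives (1). If $e>0$, then $1\le e\le pc$ and $pc\ge3$. Hence
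$$e+\frac4e\le\max\left\{5,\,pc+\frac4{pc}\right\}\le\frac53\,pc.$$
It follows that $2qcu\ge pce/3$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We fix $j$ and take $n$ large, so that $\eta=O(1/n)$. All implied constants depend only on $j$ and $g$. Let $c_i,m_i,e_i,u_i$ be the invariants of the objects $Y_i$ of Lemma \ref{filt}. Then
$$\sum u_i=qn-h(E).$$
Put $\sigma_i=1$ if $m_i\ge0$ and $\sigma_i=-1$ otherwise, and define
$$x_i=e_i-\sigma_i\eta c_i,\qquad x=\sum x_i,\qquad\gamma=\sum\sigma_ic_i.$$
By Lemma \ref{filt}(1), every $x_i$ is non-negative. Summing the identities $m_i=p\sigma_ic_i-\eta c_i-\sigma_ix_i$, and using $\eta n=qj/a$, we find
\begin{equation}\label{gamma}
\left|\gamma+\frac ja\right|\le\frac xp.
\end{equation}

We claim that, once $\eta\le p/130$,
\begin{equation}\label{key}
u_i\ge\frac pq\,\sigma_i\eta c_i+\frac p{12q}\,x_i-\frac5{2q}\,\eta^2c_i.
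\end{equation}
Put $\varepsilon=e_i/c_i$, so that $\varepsilon\ge\sigma_i\eta$. The function $(2p\xi-5\xi^2)/2q$ has derivative at least $p/2q$ for $\xi\le p/10$. If $\varepsilon\le p/10$, the claim follows from Lemma \ref{num}(1) on comparing the values at $\xi=\varepsilon$ and $\xi=\sigma_i\eta$. If $\varepsilon>p/10$, then $\varepsilon\ge13\eta$, and the claim follows from Lemma \ref{num}(2) because
$$\frac p{6q}\,\varepsilon\ge\frac pq\,\eta+\frac p{12q}(\varepsilon+\eta).$$

Summing (\ref{key}) and using (\ref{gamma}), we obtain
\begin{equation}\label{total}
qn-h(E)\ge\left(\frac p{12q}-\frac\eta q\right)x-O(1/n).
\end{equation}
The left-hand side is an integer, so $h(E)\le qn$ for large $n$.

Suppose now that $h(E)=qn$. By (\ref{total}) and (\ref{gamma}), $x=O(1/n)$ and $\gamma=O(1)$. We shall use repeatedly the fact that $e_i$ and $u_i$ lie in $\frac1{2a}\ZZ$. First, $\sum e_i=\eta\gamma+x=O(1/n)$, so $\sum e_i=0$ for large $n$. Next, if $e_i\ne0$, then
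$$\frac1{2a}\le|e_i|\le\eta c_i+x.$$
For large $n$ we have $x\le1/4a$, so this gives $|e_i|\le2\eta c_i$. Hence, for every $i$,
$$\frac{e_i^2}{c_i}\le4\eta^2n=O(1/n).$$
By Lemma \ref{num}(1), $qu_i-pe_i\ge-O(1/n)$, and so $qu_i-pe_i\ge0$ for large $n$. These numbers have sum zero. Therefore
\begin{equation}\label{exact}
qu_i=pe_i\qquad\text{for all }i.
\end{equation}

For each $i$ with $\sigma_i=1$, write $v(Y_i)=(r_i,D_i,s_i)$ and put $y_i=(s_i,-D_i,r_i)$. Then $y_i^2=v(Y_i)^2\ge-2$. We have
$$s_i+r_i=u_i-qc_i,\qquad s_i-r_i=pc_i-e_i,\qquad D_i\cdot H=2ac_i.$$
Substituting these values and using (\ref{exact}), we find
$$\langle y_i,w\rangle=\frac{pe_i-qu_i}2=0,\qquad\langle y_i,z\rangle=\frac a2(e_i-u_i)=\frac{2a}q\,e_i.$$
Since $e_i\ge\eta c_i>0$, the class $\lambda(y_i)\in\Pic\hS$ has positive degree and square $\ge-2$. It is therefore effective by Riemann--Roch. The sum of these classes has degree
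$$\frac{2a}q\sum_{\sigma_i=1}e_i=\frac{2a}q\cdot\frac{\eta(n+\gamma)}2+O(1/n)=j+O(1/n).$$
This degree is an integer, so it equals $j$ for large $n$. Hence $j\in\cD$.
\end{proof}

\section{Non-emptiness for bundles and coherent systems}\label{nonempty}

We can now combine the results of the last two sections.

\begin{theorem}\label{main}
Let $(S,H)$ be admissible of odd genus $g\ge11$, let $X\in|H|$ be smooth and let $j$ be a positive integer. Consider the triples of integers $(n,d,k)$ with
\begin{equation}\label{triple}
d=(g-1)n-j,\qquad k=\frac{(g+3)n}4-\frac j2.
\end{equation}
\begin{enumerate}
\item For all large $n$, $\widetilde B(n,d,k+1)=\emptyset$.
\item If $j\notin\cD$, then, for all large $n$, $\widetilde B(n,d,k)=\emptyset$ and $\widetilde G(\alpha;n,d,k)=\emptyset$ for every $\alpha>0$.
\item If $j$ is an indecomposable element of $\cD$, then $U(n,d,k)\ne\emptyset$ for all large $n$ in some residue class modulo $2$.
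\end{enumerate}
\end{theorem}

In (1) and (2), and in the next lemma, the lower bound for $n$ depends only on $j$ and $g$. The lemma allows us to pass between bundles and coherent systems.

\begin{lemma}\label{ratio}
Let $(n,d,k)$ be as in \emph{(\ref{triple})} with $n$ large. If $Q$ is a semistable bundle on $X$ of rank $n'\le n$ and slope less than $d/n$, then $h^0(Q)/n'<k/n$.
\end{lemma}

\begin{proof}
Write the slope of $Q$ as $a-\tau$, so that $\tau>j/n$. Suppose first that $\tau\le2$, and apply Lemma \ref{filt} to $Q$. Here $\eta=q\tau/a\le q/5$, and $e_i\ge-\eta c_i$ for all $i$. Lemma \ref{num} gives $u_i\ge0$ if $e_i\ge0$, and in all cases
$$u_i\ge-\frac{(2p+5\eta)\eta}{2q}\,c_i\ge-\frac{(2p+q)\tau}{2a}\,c_i.$$
Summing over $i$, we obtain
$$\frac{2h^0(Q)}{n'}=\frac{h(Q)}{n'}-\tau\le q-\frac{q\tau}{2a}\le q-\frac\tau4.$$
If $\tau>2$, we can twist $Q$ by an effective divisor so as to bring $\tau$ into the interval $(1,2]$. So in every case
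$$\frac{2h^0(Q)}{n'}\le q-\frac14\min\{\tau,1\}.$$

Now suppose that $2h^0(Q)/n'\ge2k/n=q-j/n$. For $n>4j$, this forces $\tau\le4j/n$. The positive integer $-\chi(Q)=n'\tau$ is then at most $4j$, while $n'\ge1/\tau\ge n/4j$. For large $n$, Theorem \ref{upper} therefore applies to $Q$. It gives $2h^0(Q)/n'\le q-\tau<q-j/n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) and the first assertion of (2) are contained in Theorem \ref{upper}. Let $(E,V)$ be a coherent system of type $(n,d,k)$ with $E$ not semistable, and let $Q$ be the last Harder--Narasimhan factor of $E$. By Lemma \ref{ratio}, the quotient system defined by $Q$ has smaller $\alpha$-slope than $(E,V)$ for every $\alpha>0$. This completes the proof of (2).

For (3), note that an effective divisor of indecomposable degree is an integral curve. Take $E$ as in Proposition \ref{exist}, with $N\ge n_0(j')$ for all $j'\le j$. Let $E_1,\dots,E_l$ be its stable factors and put $j_i=-\chi(E_i)$. The $j_i$ are positive, with sum $j$. By Theorem \ref{upper},
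$$qn\le h(E)\le\sum h(E_i)\le\sum q\rk E_i=qn.$$
Equality holds for each factor, so every $j_i$ lies in $\cD$. As $j$ is indecomposable, $l=1$. Thus $E$ is stable and $h^0(E)=k$.

If $F\ne0$ is a proper subbundle of $E$, all its Harder--Narasimhan factors have slope less than $d/n$. By Lemma \ref{ratio}, $h^0(F)/\rk F<k/n$. Hence $(E,H^0(E))$ is $\alpha$-stable for every $\alpha>0$.
\end{proof}

\section{Applications to the moduli of curves}\label{appl}

Let $\cP_g$ be the moduli space of triples $(S,H,X)$, where $(S,H)$ is a primitively polarised K3 surface of genus $g$ and $X\in|H|$ is smooth. It is irreducible of dimension $19+g$, and its projection to the moduli space of pairs $(S,H)$ is open. The very general triple has $\Pic S=\ZZ H$. We need two further facts.
\begin{itemize}
\item For the general point of $\cP_g$, the curve $X$ is a Petri curve \cite{la}.
\item The forgetful map $\cP_{11}\to\cM_{11}$ is birational \cite{mm,mu2}.
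\end{itemize}
Recall also that, for a fixed triple $(n,d,k)$, the non-emptiness of $B(n,d,k)$ or $\widetilde B(n,d,k)$ is a constructible condition in a family of curves.

Let us say that $(n,d,k)$ is \emph{forbidden} if $\widetilde B(n,d,k)$ and all the $\widetilde G(\alpha;n,d,k)$ with $\alpha>0$ are empty on a dense Zariski-open subset of $\cP_g$.

\begin{lemma}\label{forb}
Suppose that $a\nmid j$, or that $g=11$ and $20\nmid j$. Then the triples \emph{(\ref{triple})} are forbidden for all large $n$.
\end{lemma}

\begin{proof}
If $y=(r,cH,s)\in w^\perp$ with $c\in\ZZ$, then $\lambda(y)$ has degree $a(2c-r)$ by (\ref{deg}). When $g=11$, the relation $2s=20c-5r$ shows that $r$ is even, so this degree is divisible by $20$. Hence $j\notin\cD$ whenever $\Pic S=\ZZ H$. By Theorem \ref{main}(2) and constructibility, $\widetilde B(n,d,k)$ is empty on a dense open set of admissible triples. On this set, Lemma \ref{ratio} shows as before that every $\widetilde G(\alpha;n,d,k)$ is empty.
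\end{proof}

\begin{proposition}\label{dense}
The points of $\cP_g$ at which $U(n,d,k)\ne\emptyset$ for some forbidden triple are dense in the classical topology.
\end{proposition}

\begin{proof}
Suppose that $(S,H)$ is admissible and has a divisor class $D$ with $D\cdot H=2$. Then $y=(0,D,1)$ lies in $w^\perp$ and $\lambda(y)$ has degree $2$. So $\cD$ contains an integer not divisible by $a$, and the least such integer is indecomposable. By Theorem \ref{main}(3) and Lemma \ref{forb}, every smooth $X\in|H|$ has the required property.

Since admissibility is a dense open condition, it remains to show that the pairs with such a class $D$ are dense. This is the usual argument for Noether--Lefschetz loci. Regard $H$ as a primitive vector in the unimodular K3 lattice, and let $\Lambda$ be its orthogonal complement, of signature $(2,19)$. The vectors $D$ with $D\cdot H=2$ form a coset of $\Lambda$. Their orthogonal projections $D'$ form a coset of $\Lambda$ in $\Lambda\otimes\mathbb R$, so the lines they span are dense in the space of all lines. A period point is an oriented positive plane $P\subset\Lambda\otimes\mathbb R$. Choose $D$ so that the line spanned by $D'$ is close to a line in $P^\perp$. The projection of $P$ to $D'^\perp$ is then a period point close to $P$ at which $D$ is algebraic. The local Torelli theorem completes the proof.
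\end{proof}

\begin{theorem}\label{petri}
For every odd $g\ge11$, infinitely many different sets $\{(n,d,k):B(n,d,k)\ne\emptyset\}$ occur among the Petri curves of genus $g$.
\end{theorem}

\begin{proof}
Suppose that there are only finitely many. From each of these sets which contains a forbidden triple, choose one. The loci in $\cP_g$ on which the chosen triples occur, together with the non-Petri locus, lie in a proper Zariski-closed subset. This subset contains all the points of Proposition \ref{dense}, a contradiction.
\end{proof}

\begin{theorem}\label{eleven}
Suppose that $g=11$.
\begin{enumerate}
\item Special curves are dense in $\cM_{11}$ in the classical topology. In particular, the list of non-empty loci $B(n,d,k)$ is not constant on any non-empty open subset of $\cM_{11}$. The same is true of the list of non-empty spaces $G(\alpha;n,d,k)$, for each $\alpha>0$.
\item There are distinct irreducible divisors $\Delta_j\subset\cM_{11}$, indexed by the sufficiently large integers $j$ not divisible by $20$, with the following property. For all sufficiently large $n\equiv j\bmod 2$, put
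$$d=10n-j,\qquad k=\frac{7n-j}2.$$
Then $U(n,d,k)\neq\emptyset$ on the general curve of $\Delta_j$, whereas $B(n,d,k)$ and all the $G(\alpha;n,d,k)$ are empty on the general curve of genus $11$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cP_{11}\to\cM_{11}$ is dominant, the spaces attached to a forbidden triple are empty on the general curve. By Proposition \ref{dense}, every non-empty open subset of $\cM_{11}$ contains a curve on which $U(n,d,k)\ne\emptyset$ for some forbidden triple. It also contains curves on which all the spaces attached to this triple are empty. This proves (1).

For (2), the emptiness assertion follows from Lemma \ref{forb}. Let $j>20$ with $20\nmid j$, and consider the lattice $\ZZ H\oplus\ZZ D$ with $H^2=20$ and
$$(D\cdot H,D^2)=\begin{cases}(j,0)&\text{if $j$ is even,}\\(j+10,j+5)&\text{if $j$ is odd.}\end{cases}$$
It is even and hyperbolic of discriminant $-j^2$, and every class outside $\ZZ H$ has $\delta\ge j^2/20>2$. In particular, there is no class of square $-2$ orthogonal to $H$ and no isotropic class of degree $1$. By the surjectivity of the period map and the standard results on linear systems \cite[Chapters 2, 7 and 14]{hu}, it is the Picard lattice of the very general member of an $18$-dimensional family of K3 surfaces on which $H$ is ample and base point free. This gives an irreducible divisor $Z_j\subset\cP_{11}$ whose general point is admissible. These divisors are distinct, so all but finitely many of them map birationally onto distinct divisors $\Delta_j\subset\cM_{11}$.

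Take a very general point of $Z_j$. Put $y=(0,D,\frac j2)$ if $j$ is even and $y=(1,D,\frac{j+5}2)$ if $j$ is odd. Then $y\in w^\perp$, $y^2=0$ and $\langle y,z\rangle=j$, so $j\in\cD$. Now consider an integral curve on $\hS$, of class $\lambda(r',D',s')$ and degree $j'$. If $D'\in\ZZ H$, then $20\mid j'$, as in the proof of Lemma \ref{forb}. Otherwise (\ref{deg}) gives
$$j'^2\ge20\,\delta(D')-40\ge j^2-40>(j-1)^2.$$
Thus every element of $\cD$ less than $j$ is divisible by $20$, and $j$ is indecomposable.

By Theorem \ref{main}(3), $U(n,d,k)\neq\emptyset$ at this point for all large $n$ in one residue class modulo $2$. As $k$ is an integer, this is the class of $j$. Since $Z_j$ is not a countable union of proper closed subsets, a single lower bound for $n$ serves for a Zariski-dense set of points. For each $n\equiv j\bmod2$ above this bound, constructibility gives $B(n,d,k)\ne\emptyset$ at the general point of $Z_j$. By Lemma \ref{ratio}, $U(n,d,k)\ne\emptyset$ there as well.
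\end{proof}

\begin{remark}
The Brill--Noether number of the triples in Theorem \ref{eleven}(2) is $1-\frac14(9n^2-j^2)$. It tends to $-\infty$ with $n$, although the bundles exist in codimension one in $\cM_{11}$. For all but finitely many $j$, the general curve of $\Delta_j$ is a Petri curve.
\end{remark}

Genus $11$ is the only genus in our range for which the general curve lies on a K3 surface, and we do not know whether special curves are dense in $\cM_g$ for larger $g$. The construction of Lemma \ref{spectral} is available on every curve. What is missing in higher genus is an exact bound for the general curve, valid in all ranks, to take the place of Theorem \ref{upper}.

\end{document}
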